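# Automorphisms of affine fusion rings by counting constituents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a simpler proof of Gannon's classification of the automorphisms of the fusion rings of the untwisted affine Lie algebras, for all types and levels. The analysis of quantum dimensions in the known proof is replaced by counting the constituents of $\mu\cdot\mu^*$. The number of nontrivial constituents is superadditive when affine weights of different levels are added, so a few small products control all levels at once. The exceptional automorphisms are constructed by hand.

## 1. The theorem

Let $\mathfrak g$ be a complex simple Lie algebra of rank $r$, with $r\ge3,2,4$ in types $B,C,D$. We use the usual notation $P,Q,W,\rho,\alpha_i,\omega_i$. The highest root $\theta$ has $(\theta,\theta)=2$. Put $\alpha_0=-\theta$, $a_0=1$ and $a_i=(\omega_i,\theta)$.

The classical diagrams are numbered as usual. In $E_r$ the nodes $1,\dots,r-1$ form a chain, and $r$ is attached to $r-3$. The diagrams $F_4$ and $G_2$ are numbered from the short end. Then $\omega:=\omega_1$ is always either minuscule or the highest short root.

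Fix $k\ge1$, and let $P_k$ be the set of dominant weights with $(\lambda,\theta)\le k$. We write $\lambda\in P_k$ either as a finite weight $\sum_{i\ge1}\lambda_i\omega_i$ or as an affine weight $\sum_{i\ge0}\lambda_i\Lambda_i$ of level $\sum a_i\lambda_i=k$.

The fusion ring has basis $P_k$ and product $\lambda\cdot\mu=\bigoplus N_{\lambda\mu}^\nu\,\nu$. Expressions such as $\lambda+\mu$ and $2\omega$ denote sums of weights. An *automorphism* is a permutation of $P_k$ preserving the $N_{\lambda\mu}^\nu$. It fixes $0$ and commutes with duality $\lambda\mapsto\lambda^*$.

The symmetry group of the affine diagram is $\mathcal S=Z\rtimes\mathcal C$. The *conjugations* $\mathcal C$ fix the node $0$ and are automorphisms. The *simple currents* $Z\cong P/Q$ satisfy $z\lambda=(z0)\cdot\lambda$ [DMS]. Nodes in the $Z$-orbit of $0$ are *special*.

The ring is graded by the classes $[\lambda]\in P/Q$. So every homomorphism $f:P/Q\to Z$ gives a ring endomorphism
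$$\sigma_f(\lambda)=f([\lambda])\,\lambda .$$
It is bijective exactly when $x\mapsto x+[f(x)0]$ is bijective on $P/Q$. The products of a conjugation and a bijective $\sigma_f$ form the group of *standard* automorphisms.

**Theorem (Gannon).** *The automorphisms are exactly the products of a standard automorphism and an element of a group $\mathcal E$, which is trivial except in the following cases.*

| algebra, level | $\mathcal E$ | generators (defined in §6) |
|---|---|---|
| $B_{r,2}$; $D_{r,2}$ with $r>4$ | $(\mathbb Z/M)^\times/\pm1$, $M=2r+1$; $2r$ | $\tau_m$ |
| $C_{r,r}$ | $\mathbb Z/2$ | transposition |
| $E_{7,3}$ | $\mathbb Z/3$ | $\theta\mapsto\omega_5$ |
| $E_{8,4}$ | $\mathbb Z/2$ | $\omega\leftrightarrow\omega_6$ |
| $E_{8,5}$ | $\mathbb Z/2$ | $2\omega\leftrightarrow\omega_7$ |
| $F_{4,3}$ | $\mathbb Z/2$ | $\omega\leftrightarrow\omega_3$ |
| $F_{4,4}$ | $\mathbb Z/4$ | $\omega\mapsto\theta\mapsto2\theta$ |
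| $G_{2,3}$ | $\mathbb Z/3$ | $\omega\mapsto\theta$ |
| $G_{2,4}$ | $\mathbb Z/2$ | $\omega\leftrightarrow2\theta$ |

This is Theorems 3.A–3.G2 of [G], whose simple-current automorphisms are the bijective $\sigma_f$. Two entries of the arXiv version are corrected here. Theorem 3.C omits transposition for odd $r=k$, evidently by a misprint. The list in Theorem 3.D for $k=2$ and even $r>4$ misses a standard automorphism that exchanges just two of the four spinors (§4, Step 2). We do not treat the separate question of isomorphisms between different fusion rings [G, §5].

**Previous work.** The only proof I know is Gannon's, and later work such as [EM] takes the result as input. That proof rests on determining the weights with the same quantum dimension as $\omega$. This is imported from [G1, GRW] and uses concavity, monotonicity in the level and explicit comparisons of sine products. It then needs trigonometric inequalities in types $B,C,D$ and tensor product tables in the exceptional types. The details for $E_7,F_4,G_2$, and for $E_8$ with $k\le6$, are left to the reader. Several of the sporadic automorphisms were first found in [FvD, V].

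**What is new.** We keep Gannon's plan of finding first the orbit of $\omega$ and then its stabiliser.

- The orbit is found by counting constituents (§3). This removes the quantum dimension theorem.
- The stabiliser is found by one induction for all types, after two short normalisations (§4). This removes the trigonometric inequalities and the large tables.
- The $S$-matrix appears only in §6, for the exceptional symmetries and a few low levels. There we also verify the non-Galois symmetries of $F_{4,4}$, $E_{8,4}$ and $E_{8,5}$, which [G] states without proof.

The proof still distinguishes Lie types, but every case is written out and no computer is needed.

## 2. Counting constituents

Let $V(\lambda)$ be the simple $\mathfrak g$-module of highest weight $\lambda$, and let $e_i$ be a root vector for $\alpha_i$. Our one input beyond textbook facts is the *depth rule*, conjectured by Walton and derived from the Frenkel–Zhu theorem in [FF, Theorem 6.2]. For $\lambda,\mu,\nu\in P_k$,
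$$N_{\lambda\mu}^\nu=\dim\{v\in V(\lambda)_{\nu-\mu}:\ e_i^{\mu_i+1}v=0\text{ for }0\le i\le r\}.\tag{1}$$

Declare $P_k$ orthonormal, so that $\langle\lambda\cdot\mu,\nu\rangle=\langle\lambda,\nu\cdot\mu^*\rangle$. Define
$$C(\mu)=\{\text{constituents of }\mu\cdot\mu^*\}\subset P,\qquad c(\mu)=|C(\mu)|-1 .$$
Then $c(\mu)=0$ exactly when $\mu$ is invertible. For $z\in Z$ we have $C(z\mu)=C(\mu)$, and $z0\in C(\mu)$ exactly when $z\mu=\mu$.

The *support* of $\mu$ is $\{i\ge0:\mu_i>0\}$. A *vertex* is a weight supported on one node. An affine weight $\mu$ *contains* $\nu$ if $\mu_i\ge\nu_i$ for all $i\ge0$.

**Lemma 1.**

(a) *If $\beta\in W\lambda$ and $\mu+\beta\in P_k$, then $N_{\lambda\mu}^{\mu+\beta}=1$.*

(b) *The multiplicity of $\theta$ in $\mu\cdot\mu^*$ is $|\operatorname{supp}\mu|-1$. If there are two root lengths, the multiplicity of the highest short root is the number of short nodes in $\operatorname{supp}\mu$.*

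(c) *For dominant affine weights $\mu,\nu$ of any levels, $C(\mu+\nu)\supseteq C(\mu)+C(\nu)$. Hence $C(\mu+\nu)\supseteq C(\mu)$ and $c(\mu+\nu)\ge c(\mu)+c(\nu)$.*

(d) *If $\lambda\cdot\lambda^*$ and $\mu\cdot\mu^*$ are multiplicity free, then $\|\lambda\cdot\mu\|^2=|C(\lambda)\cap C(\mu)|$.*

Parts (a) and (c) are folklore, and the first half of (b) is in [UW].

*Proof.* (a) An extremal vector of weight $\beta$ is killed by $e_i^p$ once $p>\max(0,-\langle\beta,\alpha_i^\vee\rangle)$. Dominance of $\mu+\beta$ says that $p=\mu_i+1$ qualifies.

(b) Apply (1) with $\nu=\mu$. In both modules every $e_i^2$ kills the zero weight space. In the adjoint module, the kernel of $e_i$ on that space is $\ker\alpha_i$, and any $r$ of the $\alpha_i$ are independent.

In the other module, the dimension of that space is the number of short nodes. The long $e_i$ kill it. The short $e_i$ give linear forms on it with no common kernel, hence a basis of its dual.

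(c) The algebra $\bigoplus_\lambda V(\lambda)=\mathbb C[G/U]$, with $U$ maximal unipotent, is a domain on which the $e_i$ act by derivations. Let $v\in V(\lambda)_0$ and $v'\in V(\lambda')_0$ be nonzero and killed by all $e_i^{\mu_i+1}$ and all $e_i^{\nu_i+1}$ respectively. Then $vv'\in V(\lambda+\lambda')_0$ is nonzero and killed by all $e_i^{\mu_i+\nu_i+1}$. Finally, $|A+B|\ge|A|+|B|-1$ for nonempty finite subsets of a lattice.

(d) We have $\|\lambda\cdot\mu\|^2=\langle\lambda\cdot\lambda^*,\mu\cdot\mu^*\rangle$. ∎

### Small products

Parts (a) and (b) describe multiplication by $\omega$, or by any minuscule weight, completely. In §§3–4 we assume
$$k\ge2,\qquad\text{and }k\ge5\text{ for }E_8.\tag{H}$$
Then $\omega\cdot\omega^*$ is multiplicity free, and we obtain Table 1. Its last column lists the constituents $x\ne0,\omega,\omega^*$ of $\omega^2$. Values for $k=2$ are in parentheses.

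**Table 1.**

| type | $C(\omega)\setminus\{0\}$ | $x$, with $\lVert\omega\cdot x\rVert^2$ |
|---|---|---|
| $A$ | $\theta$ | $2\omega$; $\omega_2$ if $r\ge2$ |
| $B,C,D$ | $2\omega,\ \omega_2$ | $2\omega$; $\omega_2$ |
| $E_6$ | $\theta,\ \omega+\omega^*$ | $2\omega$: 3 (1); $\omega_2$: 4 (2) |
| $E_7$ | $2\omega,\ \omega_2,\ \theta$ | $2\omega$: 4 (1); $\omega_2$: 5 (2); $\theta=\omega_6$: 3 (2) |
| $E_8$ | $\omega=\theta,\ 2\omega,\ \omega_2,\ \omega_7$ | $2\omega$: 6, but 5 if $k=5$; $\omega_2$: 8; $\omega_7$: 5 |
| $F_4$ | $\omega,\ 2\omega,\ \omega_2,\ \theta$ | $2\omega$: 6 (3); $\omega_2$: 7 (4); $\theta=\omega_4$: 3 (2) |
| $G_2$ | $\omega,\ 2\omega,\ \theta$ | $2\omega$: 5 (3); $\theta=\omega_2$: 3 (2) |

In the five exceptional types, $\mathfrak g\otimes\mathfrak g$ has the five constituents $0,\theta,Y,X,2\theta$, where $(Y,\theta)=2$ and $(X,\theta)=3$. In $E_7$, $Y=\omega_2$ and $X=\omega_5$. In $E_8$, $Y=\omega_7$ and $X=\omega_2$. By (1), $\theta^2$ is multiplicity free, and
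$$C(\theta)=\{0,Y\},\quad\{0,\theta,Y,X\},\quad\{0,\theta,Y,X,2\theta\}\qquad\text{for }k=2,\ k=3,\ k\ge4.\tag{2}$$
For $k\ge5$, no nonzero $y\in C(\theta)$ is a vertex, so $\theta\in C(y)$. Hence, for $k\ge5$, every image $\mu$ of $\theta$ under an automorphism satisfies
$$\mu\in C(y)\quad\text{for all nonzero }y\in C(\mu).\tag{3}$$

In types $B,D$ we use orthogonal coordinates, in which $W\omega=\{\pm\varepsilon_i\}$ and $\theta=\varepsilon_1+\varepsilon_2$. Weights with integer coordinates are *tensors*, and the others are *spinors*. These two sets are the connected components of the graph of multiplication by $\omega$.

Let $J\in Z$ be the element with $J0=k\omega$. It fixes all nonspecial nodes. For $k\ge2$, the set $C(\omega_r)$ does not contain $2\omega$, and it has $r+1$ elements in $B_r$ and $\lfloor r/2\rfloor+1$ in $D_r$.

### Chains

The next lemma is a fusion version of Dynkin's description of the second highest component [Dy]. Here $\le$ is the dominance order. Recall that $\lambda<\mu$ implies $|\lambda|<|\mu|$ for dominant weights.

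Suppose nodes $a,b\ge1$, possibly equal, are joined by a simply laced path in the finite diagram. Let $\gamma$ be the sum of the simple roots on that path. Write $c=a*b$ if $\omega_a+\omega_b-\gamma=\omega_c$.

**Lemma 2.** *If $c=a*b$ and $\omega_a,\omega_b,\omega_c\in P_k$, then $\omega_c$ occurs in $\omega_a\cdot\omega_b$. Every constituent other than $\omega_a+\omega_b$ is $\le\omega_c$.*

*Proof.* Since $\omega_a-\gamma\in W\omega_a$, Lemma 1(a) gives the first claim. By (1), a constituent $\omega_a+\omega_b-\delta$ with $\delta\ne0$ comes from a nonzero vector in $V(\omega_a)_{\omega_a-\delta}$ killed by all $e_j$ with $j\ne0,b$. It is not killed by $e_b$, so $\delta$ involves $\alpha_b$. The simple roots in $\delta$ form a connected set containing $\alpha_a$. Thus $\delta\ge\gamma$. ∎

Iterating $b\mapsto1*b$ gives the *main chain* $1,2,\dots,m$, where
$$m=r,\ r-1,\ r,\ r-2,\ r-3,\ 3,\ 2\quad\text{in types }A,B,C,D,E,F,G.$$
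In $E_r$ there is a *second chain* $r-1,\ r,\ r-2$. Its first weight $\omega_{r-1}$ occurs in $\omega^2$, and $(r-1)*(r-1)=r-2$.

Along each chain $a_i$ does not decrease, and $|\omega_i|$ increases (in type $A$, up to the middle). The only fundamental weights on no chain are the spin weights of $B,D$ and $\theta$ in $F_4$. In particular, by Lemmas 2 and 1(a), in types $A,C,E_6,E_7$ every weight occurs in a power of $\omega$.

## 3. The orbit of $\omega$

**Proposition 3.** *Assume* (H)*, exclude $B_{r,2}$ and $D_{r,2}$, and let $O$ be the orbit of $\omega$ under all automorphisms. Then $O\subseteq\mathcal S\omega$, except for $E_{7,3},F_{4,3},F_{4,4},G_{2,3},G_{2,4}$, where $|O|\le3,2,4,3,2$ respectively.*

*Proof.* Let $\mu\in O$ and $n=|C(\omega)|$. Then $\mu$ inherits three properties from $\omega$.

1. The product $\mu\cdot\mu^*$ is multiplicity free with $n$ constituents. So $|\operatorname{supp}\mu|\le2$.
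2. In types $C$ and $E_7$ we have $\mu\notin Q$, since every weight occurs in a power of $\mu$.
3. If $k\ge3$, no $z\ne1$ fixes $\mu$. Indeed, $C(\omega)$ contains no nonzero vertex, so $C(\mu)$ contains no nonzero invertible weight.

Replacing $\mu$ by $z\mu$ does not change $\mu\cdot\mu^*$.

**Type $A$.** Vertices are invertible, so $\mu$ is not a vertex and $C(\mu)=\{0,\theta\}$. Up to $Z$, we have $\mu=a\Lambda_0+b\Lambda_j$ with $a\ge b\ge1$. Then $b\omega_j+b\omega_j^*$ lies in $C(\mu)$, so it equals $\theta$. Hence $\mu$ is $\omega$ or $\omega^*$.

**Type $C$.** By Lemma 1(b), $\omega_2\in C(\Lambda_i)$ for $0<i<r$. If $\mu_1+\dots+\mu_{r-1}\ge2$, then Lemma 1(c) shows that this sum is $2$ and $C(\mu)=\{0,\omega_2,2\omega_2\}$. So $\mu$ is a vertex $2\Lambda_i$ and lies in $Q$, contrary to property 2.

Thus, up to $Z$, we have $\mu=a\Lambda_0+b\Lambda_j$ with $a\ge b\ge1$. Now $C(\mu)$ contains $0$ and $\theta$. By Lemma 1(a), it also contains the distinct nonzero weights $2b\omega_j$ and $2b\omega_j-b\alpha_j$. One of these must be $\theta=2\omega$. So $\mu=\omega$, or else $r=2$ and $\mu=\omega_2$. The latter is excluded because $Z\omega_2\subset Q$.

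**Types $B,D$, with $k\ge3$.** Since $J\mu\ne\mu$, the support contains a special node. Up to $Z$, we have $\mu=a\Lambda_0+b\Lambda_j$ with $a,b\ge1$. If $j$ is special, then $c(\Lambda_0+\Lambda_j)\ge2$, so $\min(a,b)=1$ and we may take $b=1$. Apart from $\mu=\omega$, two possibilities remain.

First, $\mu$ may be a fundamental spin weight. Then $|C(\mu)|=3$ forces $D_4$ or $D_5$. In $D_4$ we have $\mu\in\mathcal S\omega$. In $D_5$ no weight of $\mathcal S\omega_5$ is self-dual, whereas $\omega$ is.

Second, $\mu$ may be $t(\varepsilon_1+\dots+\varepsilon_j)$ with $j\ge2$ nonspecial and $2\le2t<k$. Then $\omega\cdot\mu$ contains $\mu+\varepsilon_1$, $\mu-\varepsilon_j$, and either $\mu+\varepsilon_{j+1}$ or, if $j=r$, $\mu$ itself. Lemma 1(d) gives $\mu\cdot\mu^*=\omega\cdot\omega^*$. Hence $\|\omega_r\cdot\mu\|^2=\|\omega_r\cdot\omega\|^2=2$. But $\omega_r\cdot\mu$ has at least $j+1\ge3$ constituents: for $0\le p\le j$, add to $\mu$ the weight in $W\omega_r$ with signs $(+^p,-^{j-p},+,\dots,+,\pm)$. This is a contradiction.

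**Exceptional types, with $k=2$.** Here $C(\omega)$ is all of $P_2\cap Q$, so $C(\mu)=C(\omega)\ni\theta$. Thus $\mu$ is not a vertex, and every such weight of level 2 lies in $\mathcal S\omega$.

**Type $E$, with $k\ge3$.** Put $d=\|\theta\cdot\mu\|^2$. By Lemma 1(d), $d\le n$, with equality only if $C(\mu)\subseteq C(\theta)$. Here $n=3,4,5$ for $E_6,E_7,E_8$.

We bound $d$ from below. Let $K=\operatorname{supp}\mu$, and let $W'$ be generated by the reflections in $\alpha_j$ for $j\notin K$. Every $W'$-orbit of roots contains a root $\beta$ with $(\beta,\alpha_j)\ge0$ for all $j\notin K$. Then $\mu+\beta\in P_k$, unless $\beta=-\alpha_i$ with $\mu_i=1$.

For a root $\sum_{j\ge0}c_j\alpha_j$, the vector $(c_i)_{i\in K}$ modulo $\mathbb Z(a_i)_{i\in K}$ is well defined and constant on $W'$-orbits. Let $p$ be the number of its nonzero values. The value zero is taken on at least $t$ orbits, where $t$ is the number of components left when $K$ is deleted from the affine diagram. Lemma 1(a,b) gives
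$$d\ \ge\ (|K|-1)+t+p-\#\{i:\mu_i=1\}.\tag{4}$$
This holds for any weight of level at least 2. We have:

- $p=a_i-1$ if $K=\{i\}$;
- $p=2a_j$ if $K=\{0,j\}$;
- $p\ge5$ if $K=\{i,j\}$ with $a_i,a_j\ge2$, from the values $\pm(1,0),\pm(0,1),(1,1)$.

*Suppose $\mu$ is not a vertex.* If both nodes $i,j$ of $K$ are special, then $c(\Lambda_i+\Lambda_j)=n-1$, so $\min(\mu_i,\mu_j)=1$ and $\mu\in\mathcal S\omega$. Otherwise (4) gives $d\ge5$, with one exception. When $k=3$, $\mu\in Z\omega_j$, $a_j=2$ and $t=1$, it gives only $d\ge4$.

For $E_6$ both are impossible. For $E_7$ we are in the exception, with $j=6$ or $7$, and $C(\mu)\subseteq C(\theta)$. The level 2 weight $\Lambda_7$ is $Z$-fixed, so $2\omega\in C(\Lambda_7)$. This excludes $j=7$ and leaves $\mu\in Z\theta$.

For $E_8$ we get $C(\mu)=C(\theta)$. Also $\mu\in C(\mu)$, because $\theta\in C(\theta)$. Table 1 excludes $\mu=X$. The weight $2Y$ lies in $C(Y)$ and, by (2) and Lemma 1(c), in $C(2\theta)$. So $\mu=\theta$.

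*Suppose $\mu=m\Lambda_i$, so that $a_i\ge2$.* For $E_6$ and $E_7$, properties 2 and 3 leave only $a_i=2$ and $a_i=3$ respectively. In both cases $t+p=n$, and (4) shows that $\Lambda_i$ is not invertible. If $m\ge2$, then $C(\mu)$ contains some nonzero $y$ together with $2y$. But $d=n$ forces $C(\mu)\subseteq\{0,Y,X,2\theta\}$, which has no such pair.

So $m=1$, the ring is $E_{7,3}$, and $\mu\in ZX$. Only three weights of $Z\omega\cup Z\theta\cup ZX$ lie outside $Q$, so $|O|\le3$ for $E_{7,3}$.

For $E_8$, (3) gives $\mu\le2y$ for every nonzero $y\in C(\mu)$. As $(2Y,\theta)=4<k$, we have $Y\notin C(\mu)$. Hence $i\ne1$ by (2). Since also $\theta\notin C(\mu)$, we have $d\le3$.

Now (4) leaves only $i=7$ with $m\ge3$, or $i=8$ with $m\ge2$, and it gives $d\ge2$. So $C(\mu)$ contains a nonzero $y\le2\theta$, whence $\mu\le4\theta$. This contradicts $(\mu,\omega_7)\ge10>8=(4\theta,\omega_7)$.

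**Types $F_4,G_2$, with $k\ge3$.** Lemma 1(d) and Table 1 give $O\cap C(\omega)\subseteq\{\omega,\theta\}$. If $\theta\in O$, then $|C(\theta)|=n$. Moreover $k\le4$, since $\theta\in C(\omega)$ and $\omega\notin C(\theta)$ would violate (3). So $\theta\in O$ is possible only for $G_{2,3}$ and $F_{4,4}$.

The relation $\nu\in C(\nu')$ on $O$ is invariant under a transitive group, so its in-degrees and out-degrees agree. By Lemma 1(b), exactly $|O\cap C(\omega)|$ elements of $O$ therefore have a short node in their support.

It remains to count the elements supported on long nodes. The constructions of §6, which do not use this proposition, send $\omega$ to $2\Lambda_r$ at level 4 and, for $F_4$, to $\Lambda_3$ at level 3. So these vertices have $c=n-1$. A weight properly containing one of them has $c\ge n$: either it gains the constituent $\theta$, or it is a larger multiple of a noninvertible $\Lambda_i$.

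The only candidates are thus $\theta$, the weight $2\theta$ if $k=4$, and $\omega_3$ for $F_{4,3}$. Adding the two counts gives the stated bounds, and $O=\{\omega\}$ for $k\ge5$. ∎

## 4. The stabiliser of $\omega$

**Proposition 4.** *Assume* (H)*, and let $\pi$ be an automorphism fixing $\omega$. In types $B,D$ it is standard. In the other types it is the identity, or the generator of $\mathcal E$ for $C_{r,r}$ or $E_{8,5}$.*

*Proof.* **Step 1: we may assume that $\pi$ fixes every constituent of $\omega^2$.**

In the exceptional types, Table 1 separates these constituents, with two exceptions. For $E_{7,2}$, use $Y\in C(\theta)$ and $\theta\notin C(Y)$. For $E_{8,5}$, compose with the generator of $\mathcal E$ if necessary.

In the classical types, suppose $\pi$ exchanges $2\omega$ and $\omega_2$. For $A,B,D$ we adapt an argument of [G]. The invertible weights are the $z0$, because nonspecial vertices are $J$-fixed. The nonzero ones have norm at least $|k\omega|$. Now $k\omega$ occurs in $(2\omega)\cdot\omega^{k-2}$, so $\pi(k\omega)$ is a nonzero invertible constituent of $\omega_2\cdot\omega^{k-2}$. All constituents of that product have norm less than $|k\omega|$, a contradiction.

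In type $C$, the weights are the Young diagrams in an $r\times k$ box, and $\omega$ adds or removes a cell. The diagrams with no shortest path to $0$ through $\omega_2$ are the $k+1$ diagrams with at most one row. For $2\omega$, they are the $r+1$ diagrams with at most one column. So $r=k$, and we compose with transposition.

**Step 2: in types $B,D$ we may assume that $\pi$ fixes the fundamental spin weights.**

Let $\mu=\pi\omega_r$. Then $2\omega\notin C(\mu)$. Every $J$-fixed weight $\nu$ of level 2 has $2\omega\in C(\nu)$, so $\mu$ contains no such $\nu$. As $\mu$ is not invertible, it follows that
$$\mu=a\Lambda_i+b\Lambda_j,\qquad i\in\{0,1\},\quad j\text{ a spin node},\quad a,b\ge1,$$
with $b=1$ in type $B$. In type $D$ we have $c(\Lambda_i+\Lambda_j)=c(\mu)$, so $\min(a,b)=1$.

If $b=1$, we can move $\mu$ to $\omega_r$ using two standard automorphisms that fix $\omega$. One is the exchange of the spin nodes in type $D$. The other is the $\sigma_f$ that acts as $J$ on spinors and trivially on tensors.

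Otherwise we are in type $D$ with $b=k-1>1$. As $\mu$ is a spinor, $k$ is even. If $r$ is odd, then $\omega_r^*$ occurs in $\omega\cdot\omega_r$, but $\mu^*=\mu\pm b\varepsilon_r$ does not occur in $\omega\cdot\mu$. So $r$ is even and every $\sigma_f$ is bijective. After exchanging the spin nodes if necessary, $\mu=z\omega_r$. Compose with $\sigma_f^{-1}$, where $f([\omega])=1$ and $f([\omega_r])=z$.

Now $\pi\omega_r=\omega_r$. In type $D$, $\pi$ permutes the two constituents $\omega_{r-1}$ and $\omega+\omega_r$ of $\omega\cdot\omega_r$. If $k\ge3$ their supports have different sizes, and $\pi$ fixes $\theta=\omega_2$, so both are fixed. If $r$ is odd, $\omega_{r-1}=\omega_r^*$ is fixed.

If $k=2$ and $r$ is even, these two weights are exchanged by the $\sigma_f$ with $f([\omega_r])=1$ and $f([\omega_{r-1}])=J$. This $\sigma_f$ fixes $\omega=J\omega$, and we compose with it if necessary.

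**Step 3: now $\pi$ is the identity.**

Suppose not, and let $\lambda$ be a weight of least norm that $\pi$ moves. If $\lambda=\mu+\nu$ with $\mu,\nu$ nonzero dominant weights, then $\mu$, $\nu$ and all other constituents of $\mu\cdot\nu$ are fixed. Then $\lambda$ is fixed too. So $\lambda=\omega_c$ is fundamental. In type $A$, duality lets us assume $2c\le r+1$.

By Steps 1 and 2, $c$ has a predecessor $b\ne1$ on a chain, and $\omega_b$ is fixed. Thus $\pi\omega_c$ is a moved constituent of $\omega\cdot\omega_b$ other than $\omega_c$. Lemma 2 gives
$$\pi\omega_c=\omega+\omega_b .$$
If $c=r-2$ in type $E$, the same argument with $c=(r-1)*(r-1)$ gives $\pi\omega_c=2\omega_{r-1}$, a contradiction.

Otherwise put $a=b-1$ if $c$ is on the main chain, and $a=1$ if $c=r$ in type $E$. In both cases $\omega_b-\omega_a\in W\omega$ and $c>a+1$.

The weight $\eta=\omega+\omega_a$ lies in $P_k$, because $\omega+\omega_b$ does. It is fixed: for $a=1$ by Step 1, and for $a>1$ because the other constituents of $\omega\cdot\omega_a$ are $\le\omega_b$. Since $\omega+\omega_b$ occurs in $\omega\cdot\eta$, so does $\omega_c$.

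Hence $\xi=\omega_c-\omega_a-\omega$ is a weight of $V(\omega)$. For $\gamma=\alpha_1+\dots+\alpha_a$ we have $\langle\xi,\gamma^\vee\rangle=-2$. The nonzero weights of $V(\omega)$ are minuscule or short roots, so $\xi=-\gamma$. This says $c=1*a=a+1$, a contradiction. ∎

## 5. Proof of the theorem

The groups $\mathcal E$ are constructed in §6. We show that there are no further automorphisms.

**Levels outside (H).** At level 1 in types $A,D,E$, the ring is the group ring of $Z$, and every automorphism is some $\sigma_f$. For $B_{r,1}$, exactly one of the two nonzero weights is invertible. The rings $F_{4,1}$ and $G_{2,1}$ have one nonzero weight. Transposition (§6.1) identifies $C_{r,1}$ with $A_{1,r}$, respecting $Z$ and the grading.

For $E_{8,2}$, the relation $\theta\cdot Y=\theta$ distinguishes the two nonzero weights. The rings $E_{8,3}$ and $E_{8,4}$ are settled in §6.5.

**The five exceptions in Proposition 3.** The stabiliser of $\omega$ is trivial, so the automorphism group has order $|O|\le|\mathcal E|$.

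**Orthogonal types at level 2.** By §6.2, except for $D_{4,2}$, composing with some $\tau_m$ makes $\omega$ fixed. Proposition 4 then applies. For $D_{4,2}$, §6.2 shows that $O\subseteq\mathcal S\omega$.

**All remaining cases.** After a conjugation, $\pi\omega=z\omega$ with $z\in Z$. By Proposition 4, it suffices to find a bijective $\sigma_f$ with $\sigma_f\omega=z\omega$.

In types $A,C,E_6,E_7$, the class $[\omega]$ generates $P/Q$. Define $f$ by $f([\omega])=z$. Then $\sigma_f(\omega^j)=\pi(\omega^j)$ for all $j$. Every weight occurs in some $\pi(\omega^j)$, so $\sigma_f$ is onto.

In type $B$, suppose $z=J$. Then $\pi$ maps tensors to tensors, hence spinors onto spinors. Every spinor $\lambda$ has $\omega\in C(\lambda)$ by Lemma 1(b), so every spinor has $J\omega\in C(\lambda)$. But $J\omega=(k-1)\omega\notin C(\omega_r)$. Hence $z=1$.

In type $D$ with $k$ even, every $\sigma_f$ is bijective. If $r$ is even, $f([\omega])$ can be chosen freely. If $r$ is odd, self-duality of $z\omega$ forces $z\in\{1,J\}$, and both are possible values of $f([\omega])$.

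In type $D$ with $k$ odd, $\pi$ fixes $\omega\cdot\omega^*$. The components of the graph of multiplication by this element are the four classes. So $\pi$ induces an automorphism $\bar\pi$ of $P/Q$. As $z\mapsto[z0]$ is an isomorphism, we can define $f$ by $[f(x)0]=\bar\pi x-x$. Then $\sigma_f$ is bijective and $f([\omega])=z$. ∎

## 6. The exceptional automorphisms

This section is independent of §§3–5. Put $\kappa=k+\sum_{i\ge0} a_i$ and
$$s(\lambda,\mu)=\sum_{w\in W}\det(w)\,e^{-2\pi i(w(\lambda+\rho),\,\mu+\rho)/\kappa},\qquad \chi_\lambda(\mu)=\frac{s(\lambda,\mu)}{s(0,\mu)}.$$
We use the following standard facts [K, DMS]. The matrix $s$ is a scalar multiple of a symmetric unitary matrix. The map $\lambda\mapsto\chi_\lambda$ embeds the fusion ring in the ring of functions on $P_k$. The number $D(\lambda)=\chi_\lambda(0)\ge1$ is the Perron–Frobenius eigenvalue of $\lambda$, so automorphisms preserve it.

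### 6.1. Type $C$

This is rank–level duality [MNRS]. Associate to a Young diagram with rows $l_1\ge\dots\ge l_r$ the set $I=\{l_i+r+1-i\}\subset\{1,\dots,\kappa-1\}$. Then $s(\lambda,\mu)$ is a constant times the corresponding minor of the orthogonal matrix $\big(\sqrt{2/\kappa}\,\sin(\pi ab/\kappa)\big)_{0<a,b<\kappa}$.

The transposed diagram corresponds to $\kappa-I^c$. In Jacobi's identity for complementary minors, the variable signs cancel against those in
$$\sin\big(\pi(\kappa-a)(\kappa-b)/\kappa\big)=(-1)^{\kappa+a+b}\sin(\pi ab/\kappa).$$
So $\chi_{\lambda^t}(\mu^t)=\chi_\lambda(\mu)$, and transposition is an isomorphism from $C_{r,k}$ to $C_{k,r}$, where $C_1=A_1$.

### 6.2. Types $B,D$ at level 2

Let $M=2r+1$ in type $B$ and $M=2r$ in type $D$. Put $x_j=\varepsilon_1+\dots+\varepsilon_j$ for $0<j<M/2$. These are the noninvertible tensors. Put $x_0=0\oplus J0$ and, in type $D$, $x_r=(2\omega_{r-1})\oplus(2\omega_r)$. Extend the indices by $x_{-j}=x_j=x_{j+M}$.

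Lemma 1 gives $x_1\cdot x_j=x_{j-1}\oplus x_{j+1}$. By induction $x_i\cdot x_j=x_{i-j}\oplus x_{i+j}$, and so $D(x_j)=2$. Simple currents act by $x_j\mapsto x_j$ or, in type $D$, by $x_j\mapsto x_{r-j}$.

Each spinor class contains two weights, exchanged by $J$. From $\omega_r\cdot\omega_r^*$, all spinors have $D=\sqrt M$ in type $B$ and $D=\sqrt r$ in type $D$. For a spinor $\psi$, the product $x_j\cdot\psi$ is $J$-invariant of dimension $2D(\psi)$. So it is the sum of the two spinors of class $[x_j]+[\psi]$.

For $m\in(\mathbb Z/M)^\times$, let $\tau_m$ send $x_j$ to $x_{mj}$ and fix all other weights. It respects all these products. It therefore respects products of two spinors too, since $\langle\psi\cdot\psi',x\rangle=\langle\psi,x\cdot\psi'^*\rangle$. So $\tau_m$ is an automorphism.

Conversely, for any automorphism $\pi$, the weight $\pi\omega$ has $D=2$. So it is some $x_m$, after a conjugation in the case $D_4$. Its powers must contain as many weights as those of $x_1$, so $\gcd(m,M)=1$. For $D_4$ this gives $\pi\omega\in\mathcal S\omega$.

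### 6.3. Galois symmetries

Let $n_0=2,1,2,3$ for $E_7,E_8,F_4,G_2$. For $\ell$ prime to $n_0\kappa$, define $\lambda^{(\ell)}\in P_k$ and $\epsilon_\ell(\lambda)=\det w$ by
$$\ell(\lambda+\rho)\in w(\lambda^{(\ell)}+\rho)+\kappa Q^\vee .$$
This is an action of $(\mathbb Z/n_0\kappa)^\times$ in which $-1$ acts trivially. The corresponding cyclotomic automorphism $g_\ell$ satisfies [CG]
$$g_\ell\, s(\lambda,\mu)=\epsilon_\ell(\lambda)\,s(\lambda^{(\ell)},\mu)=\epsilon_\ell(\mu)\,s(\lambda,\mu^{(\ell)}).$$
With $q(\lambda)=|\lambda+\rho|^2$, we have $q(\lambda^{(\ell)})\equiv\ell^2q(\lambda)\pmod{2\kappa}$.

A permutation $\pi$ that fixes $0$ and satisfies
$$s(\pi\lambda,\mu)=s(\lambda,\pi\mu)\tag{5}$$
is an automorphism, because then $\chi_{\pi\lambda}=\chi_\lambda\circ\pi$. Condition (5) is symmetric in $\lambda,\mu$. It is automatic if $\lambda=\mu$ or if both are fixed.

**Lemma 5.**

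(a) *(Cf. [FGSS, G].) If $0^{(\ell)}=0$, then $\lambda\mapsto\lambda^{(\ell)}$ satisfies (5).*

(b) *If $\pi$ fixes $0$ and commutes with the Galois action, it suffices to check (5) on a set of orbit representatives containing $0$.*

(c) *Every automorphism fixes every $0^{(\ell)}$.*

*Proof.* All the numbers $s(\lambda,0)$ have the same argument.

(a) Taking $\mu=0$ in the formula for $g_\ell$ shows that $\epsilon_\ell$ is constant.

(b) For a representative $\lambda$, apply $g_\ell$ to $s(\pi\lambda,0)=s(\lambda,0)$. This gives $\epsilon_\ell(\pi\lambda)=\epsilon_\ell(\lambda)$. Then $g_\ell g_m$ carries (5) for $(\lambda,\mu)$ to (5) for $(\lambda^{(\ell)},\mu^{(m)})$.

(c) An automorphism permutes the characters of the ring, say $\chi_{\pi\lambda}(\mu)=\chi_\lambda(\mu')$. By unitarity, $\sum_\lambda|\chi_\lambda(\mu)|^2$ determines $s(0,\mu)$, so $s(0,\mu')=s(0,\mu)$. For $\lambda=0^{(\ell)}$, the value $\chi_\lambda(\mu)=\epsilon_\ell(0)\,g_\ell s(0,\mu)/s(0,\mu)$ depends only on $s(0,\mu)$. So $\chi_{\pi\lambda}=\chi_\lambda$. ∎

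**$G_{2,3}$ and $G_{2,4}$.** We reduce $\ell\rho$ and $\ell(\omega+\rho)$ to the alcove by simple reflections. Labels are listed in the node order $0,2,1$. For $k=3$ and $\ell=4$, the triples $(-5,4,4)$ and $(-9,4,8)$ reduce to $(4,1,1)$ and $(2,2,1)$. For $k=4$ and $\ell=5$, the triples $(-7,5,5)$ and $(-12,5,10)$ reduce to $(5,1,1)$ and $(1,3,1)$.

So we get automorphisms with $\omega\mapsto\theta$ and $\omega\mapsto2\theta$. Their orders are 3 and 2, since $4^3\equiv1\pmod{21}$ and $5^2\equiv1\pmod{24}$.

**$F_{4,3}$.** In standard coordinates, $\rho=\frac12(11,5,3,1)$, $\omega=\varepsilon_1$ and $\theta=\varepsilon_1+\varepsilon_2$. Modulo $12Q^\vee$,
$$5\rho\equiv\tfrac12(7,1,-9,5)\in W\rho,\qquad 5(\omega+\rho)\equiv\tfrac12(-7,1,15,5)\in W(\omega_3+\rho).$$
So $\ell=5$ gives an involution with $\omega\mapsto\omega_3$.

**$E_{7,3}$.** The Galois action preserves $P_3\cap Q=\{0,\ \omega+\omega_7,\ \omega_2,\ \theta,\ 2\omega,\ \omega_5\}$. On these weights $2q\equiv63,63,7,51,15,39\pmod{84}$. So $\ell=5$ preserves the first pair and cycles the last three weights. Hence $\ell=25$ fixes $0$. It has order 3, since $25^3\equiv1\pmod{42}$.

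### 6.4. $F_{4,4}$

There are 16 weights, and the Galois group acts through the cyclic group $(\mathbb Z/26)^\times/\pm1$ of order 6. Let $\varphi=\omega+\omega_2$, so that $\varphi+\rho=(8,3,2,1)$. On $\omega,\theta,0,\varphi$ we have $q\equiv-1,5,13,0\pmod{26}$.

Since $-1$ is a square modulo 13 and $5$ is not, $\omega$ and $\theta$ have distinct orbits of size 6. Also $3\rho\equiv\frac12(7,-11,9,3)\in W(2\omega+\rho)$ modulo $13Q^\vee$, so $0^{(3)}\ne0$. By counting, the orbit of $0$ has size 3 and $\varphi$ is fixed. In particular $0^{(5)}=0$. Since $q(2\theta)\equiv1$, we have $\omega^{(5)}=2\theta$.

Define $\pi$ by $\omega^{(\ell)}\mapsto\theta^{(\ell)}\mapsto\omega^{(5\ell)}$, fixing the other four weights. It has order 4. By Lemma 5(a,b), it is an automorphism once we check
$$\chi_\theta(0)=\chi_\omega(0),\qquad\chi_\theta(\varphi)=\chi_\omega(\varphi),\qquad\chi_\theta(\theta)=\chi_\omega(2\theta).$$

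Put $u_j=2\cos(2\pi j/13)$. By Weyl's character formula,
$$\chi_\omega(\mu)=2+\sum_{\alpha>0\text{ short}}u_{(\alpha,\mu+\rho)},\qquad \chi_\theta(\mu)=\chi_\omega(\mu)+2+\sum_{\alpha>0\text{ long}}u_{(\alpha,\mu+\rho)} .$$
For $\mu=0$ and $\mu=\varphi$, the twelve long roots $\varepsilon_i\pm\varepsilon_j$ give each of $u_1,\dots,u_6$ twice, so the last sum is $-2$. Substituting $\theta+\rho=\frac12(13,7,3,1)$ and $2\theta+\rho=\frac12(15,9,3,1)$ gives $-u_1-u_4-u_6$ on both sides of the third identity.

### 6.5. $E_8$ at levels 3, 4 and 5

Write $[17]$ for $\omega_1+\omega_7$, and so on, with $[\,]=0$. In this subsection, sums of bracketed symbols are taken in the ring.

The table lists $P_5$. Its first five rows are $P_3$ and its first ten are $P_4$. Two weights are neighbours if they differ by a root, that is, by a vector of squared norm 2. By Lemma 1, $\theta\cdot\lambda$ is the sum of the neighbours of $\lambda$ in $P_k$ and $|\operatorname{supp}\lambda|-1$ copies of $\lambda$.

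| $\lambda$ | $q/2$ | neighbours in $P_5$ |
|---|---|---|
| [ ] | 310 | 1 |
| [1] | 340 | [ ], 7, 2, 11 |
| [7] | 358 | 1, 2, 8, 17 |
| [2] | 370 | 1, 7, 8, 11, 17, 3, 12 |
| [8] | 382 | 7, 2, 17, 3, 6, 18 |
| [11] | 372 | 1, 2, 17, 12 |
| [17] | 390 | 7, 2, 8, 11, 3, 6, 77, 12, 18, 27 |
| [3] | 400 | 2, 8, 17, 6, 12, 18, 27, 4 |
| [6] | 408 | 8, 17, 3, 77, 18, 27, 4, 78 |
| [77] | 410 | 17, 6, 27, 78 |
| [12] | 403 | 2, 11, 17, 3, 18, 27 |
| [18] | 415 | 8, 17, 3, 6, 12, 27, 4, 78 |
| [27] | 422 | 17, 3, 6, 77, 12, 18, 4, 78 |
| [4] | 430 | 3, 6, 18, 27, 78 |
| [78] | 435 | 6, 77, 18, 27, 4 |

**Level 3.** The number $310\ell^2$ takes five values modulo 11, so all five weights are Galois conjugates of $0$. By Lemma 5(c), every automorphism is trivial.

**Level 4.** The number $310\ell^2$ takes eight nonzero values modulo 17. So all weights except $[1]$ and $[6]$ are conjugates of $0$. The only possible nontrivial automorphism exchanges these two.

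To see that it is one, put $u=[1]-[6]$. The table gives
$$\theta\cdot u=[\,]+[1]+[7]+[2]+[11]-[8]-[17]-[3]-[77],\qquad\theta^2\cdot u=\theta\cdot u+4u .$$
By (2), $D(\theta)^2-D(\theta)>4$, since $Y$ is not invertible. So $D(u)=0$.

Rows $[1]$ and $[6]$ of $s$ therefore agree in column $0$, and hence in all eight conjugate columns. Their difference is orthogonal to row $0$, which gives $s([1],[1])=s([6],[6])$. Thus (5) holds.

**Level 5.** Passing to $\lambda^{(2)}$ multiplies $q/2$ by 4 modulo 35. The table shows that
$$A=\{[7],[8],[6],[11],[12],[27]\}\quad\text{and}\quad\{[2],[4],[17]\}$$
are Galois orbits. On the other six weights, $q/2$ takes each of the values $30,15,25$ twice.

Let $\pi$ be $\lambda\mapsto\lambda^{(8)}$ on $A$ and the identity elsewhere. Explicitly,
$$[7]\leftrightarrow[11],\qquad[8]\leftrightarrow[12],\qquad[6]\leftrightarrow[27].$$
If $0^{(8)}=0$, then $\pi$ is $\lambda\mapsto\lambda^{(8)}$ everywhere and Lemma 5(a) applies. Otherwise the other six weights form one orbit. By Lemma 5(b), it then suffices to show that $s([7],\mu)=s([11],\mu)$ for $\mu=0$ and $\mu=[2]$.

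The table shows that $\pi$ commutes with multiplication by $\theta$. So it preserves the Perron–Frobenius eigenvector $D$, which settles $\mu=0$.

For $\mu=[2]$, we show that $s(\mu,\lambda)=0$ for all $\lambda\in A$. Given $w\in W$, let $v\in Q/35Q$ be congruent to $w(\mu+\rho)$ modulo 7 and to $\lambda+\rho$ modulo 5. Then $|v|^2/2$ is $6$ modulo 7 and nonzero modulo 5. No entry $q/2$ of the table has this property. So $v$ lies on an affine wall, and its stabiliser $H\subset W$ contains a reflection.

All elements of $Hw$ give the same $v$, so these cosets partition $W$. On $Hw$, the pairing $(hw(\mu+\rho),\lambda+\rho)$ is constant modulo 7 and modulo 5, while the determinants sum to zero. Hence $s(\mu,\lambda)=0$, and $\pi$ is an automorphism. ∎
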